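\documentclass[]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NS}{{\rm NS}}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Little-Schenck bound]%
{A short proof of the Little-Schenck bound for codes from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Little and Schenck bounded the minimum distance of the evaluation code of a
projective surface whose N\'eron-Severi group is generated by a hyperplane
section. We deduce their bound from the Hasse-Weil-Serre bound for smooth
curves by one induction, which removes singular points one at a time and needs
no separate treatment of curves that split over an extension field. We also show
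that their companion inequality for forms of higher degree requires an
additional hypothesis, and prove it under that hypothesis with an explicit bound
on $q$. Finally, we determine the minimum distance of their Del Pezzo code for
$q\ge 19$ in place of $q>36$.
\end{abstract}

\maketitle

\section{Introduction}

Our coding theory terminology is that of \cite{hp}. Let $X\subset\PP^r$ be a
smooth, absolutely irreducible projective surface over $\F_q$, and fix coordinate
vectors for its rational points $P_1,\ldots,P_n$, where $n\ge1$. The code
$C(X,s,\F_q)$ is the image of
\[
\F_q[x_0,\ldots,x_r]_s\longrightarrow \F_q^n,\qquad
f\mapsto (f(P_1),\ldots,f(P_n)).
\]
If $d_s$ denotes its minimum distance, then $n-d_s$ is the largest number of
zeroes in a nonzero codeword. So the problem of bounding $d_s$ is one of counting
points on the curves $X\cap V(f)$. Throughout we write
$m=\lfloor2\sqrt q\rfloor$.

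Zarzar \cite{z} and Voloch-Zarzar \cite{vz} observed that these curves have few
components over $\F_q$ when the group $\NS(X)$ of $\F_q$-rational divisors modulo
algebraic equivalence is small. The main theorem of Little and Schenck,
\cite[Theorem 3.3]{ls}, says that if a hyperplane section generates $\NS(X)$, then
\begin{equation}\label{main}
n-d_1\le 1+q+m\pi,
\end{equation}
where $\pi$ is the sectional genus. Their proof has two cases. For absolutely
irreducible sections it quotes the Aubry-Perret bound for singular curves
\cite{ap}. For the others it splits the section into Galois conjugate components,
places the rational points in their intersection, and estimates intersection
numbers by the adjunction formula. Aubry, Berardini, Herbaut and Perret
\cite[\S2.3]{abhp} give a streamlined version with the same two cases, valid for
any $\F_q$-irreducible curve on a smooth surface, and the argument recurs for Del
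Pezzo surfaces in \cite[\S3]{bch}. Reducible curves can also be handled by
computing Frobenius on \'etale cohomology, as in \cite{ap2}.

Our goal is a proof of \eqref{main} that uses none of these results. The
Galois decomposition, the adjunction formula and the bound for singular curves
are all replaced by one observation: resolving a singular point lowers the
arithmetic genus and destroys at most one rational point, and the genus cannot
become negative while a rational point remains. The exact sequence we use is
classical (see \cite[Exercise IV.1.8]{H}), and comparison with the normalization
is also the idea behind \cite{ap}. What we add is to normalize one point at a
time and to stop before the last rational point is lost.

The induction occupies \S2, and \eqref{main} follows at the start of \S3. This
completes the proof of the main theorem. The rest of the paper concerns the two
other distance theorems of \cite{ls}. Theorem 3.5 there asserts that
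$n-d_s\le s(n-d_1)$ for large $q$. We prove a corrected version in \S3, and show
in \S4 that the original statement is false. In \S5 we reprove and extend
\cite[Theorem 5.7]{ls}.

\section{General observations on curves}

A \emph{curve} will mean an integral projective scheme $C$ of dimension one over
$\F_q$. It need not be smooth or absolutely irreducible. Its arithmetic genus is
$p_a(C)=1-\chi(\OO_C)$. We will use the Hasse-Weil-Serre bound \cite{se}: a
smooth, absolutely irreducible curve of genus $g$ has at most $1+q+mg$ rational
points.

\begin{lem}\label{key}
If a curve $C$ has an $\F_q$-rational point, then $p_a(C)\ge0$ and
\[
|C(\F_q)|\le 1+q+m\,p_a(C).
\]
\end{lem}

\begin{proof}
Evaluation at the rational point embeds the field $H^0(C,\OO_C)$ in $\F_q$. So
$H^0(C,\OO_C)=\F_q$, which shows that $C$ is geometrically connected and that
$p_a(C)=h^1(\OO_C)\ge0$.

We use induction on $p_a(C)$. If $C$ has just one rational point, the bound is
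clear. If $C$ is smooth, then being geometrically connected it is absolutely
irreducible, and the Hasse-Weil-Serre bound applies.

Otherwise, let $\nu:C'\to C$ be the normalization of $C$ at one singular closed
point $P$. (To construct it, glue $C\setminus\{P\}$ to the normalization of a
neighborhood of $P$ containing no other singular point.) The map $\nu$ is finite
and is an isomorphism over $C\setminus\{P\}$. Thus $C'$ is a curve, and
\[
|C'(\F_q)|\ge|C(\F_q)|-1\ge1.
\]
In the exact sequence
\[
0\longrightarrow\OO_C\longrightarrow\nu_*\OO_{C'}\longrightarrow Q
\longrightarrow0,
\]
the sheaf $Q$ is supported at $P$, and is nonzero because $C$ is not normal
there. Taking Euler characteristics gives $p_a(C')=p_a(C)-h^0(Q)\le p_a(C)-1$.
By induction,
\[
|C(\F_q)|\le 1+|C'(\F_q)|\le 2+q+m\,(p_a(C)-1)\le 1+q+m\,p_a(C).\qedhere
\]
\end{proof}

\begin{remark}\label{refine}
The proof gives two refinements for a curve $C$ with a rational point. They will
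be needed only in \S4.
\begin{itemize}
\item[(i)] If $C$ is not absolutely irreducible, then neither is $C'$, so the
smooth case never occurs. The induction then yields $|C(\F_q)|\le1+p_a(C)$. For
curves on smooth surfaces this is the bound credited to \cite{ls} in
\cite[\S2.3]{abhp}.
\item[(ii)] If $C$ is singular and $p_a(C)=1$, then $|C(\F_q)|\le q+2$. Indeed,
either $C$ has one rational point or $p_a(C')=0$.
\end{itemize}
\end{remark}

\section{Bounds from the N\'eron-Severi group}

Let $H$ be an $\F_q$-hyperplane section of $X$ and let $e=\deg X=\deg H$. All
hyperplane sections $D$ have the same arithmetic genus $\pi$, since
$\chi(\OO_D)=\chi(\OO_X)-\chi(\OO_X(-1))$.

\begin{thm}[\cite{ls}, Theorem 3.3]\label{d1}
If the class of $H$ generates $\NS(X)$, then
\[
n-d_1\le1+q+\pi\lfloor2\sqrt q\rfloor.
\]
\end{thm}

\begin{proof}
Every prime divisor on $X$ has class $b[H]$ for some integer $b$, so its degree
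is a positive multiple of $e$. An $\F_q$-hyperplane section $D$ has degree $e$.
It is therefore a single prime divisor with multiplicity one, that is, a curve in
the sense of \S2. If $D$ has a rational point, as some section does, then
Lemma~\ref{key} gives $\pi\ge0$ and $|D(\F_q)|\le1+q+m\pi$. Hence this bound holds
for every $D$. The zeroes of a nonzero codeword are the rational points of such
a $D$.
\end{proof}

The degree count in this proof is the one in \cite[Lemma 2.2]{vz}. In \cite{ls}
the section $H$ is also assumed to be absolutely irreducible, which we did not
need.

For forms of higher degree, let $M$ be the largest number of rational points on
an effective $\F_q$-divisor of class $[H]$. Here we also use the lower bound of
\cite{ap}: an absolutely irreducible curve of arithmetic genus $\pi$ has at least
$1+q-2\pi\sqrt q$ rational points.

\begin{thm}\label{ds}
Assume that $H$ is absolutely irreducible and that its class generates $\NS(X)$.
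If $q\ge(8\pi+se)^2$, then $n-d_s\le sM$. If moreover $X(\F_q)$ lies in no
hyperplane and
\begin{equation}\label{complete}
\text{every effective $\F_q$-divisor of class $[H]$ is a hyperplane section,}
\end{equation}
then $M=n-d_1$, so that $n-d_s\le s(n-d_1)$.
\end{thm}

\begin{proof}
A section of $X$ by a form of degree $s$ is a sum of prime divisors of classes
$b_i[H]$, with $b_i\ge1$ and $\sum b_i=s$. So it suffices to show that a prime
divisor $C$ of class $b[H]$, with $b\le s$, has at most $bM$ rational points.
For $b=1$ this is the definition of $M$. For $b\ge2$, adjunction gives
$p_a(C)=b\pi+(b-1)(be/2-1)$, and hence
\[
b\pi+p_a(C)\le(b-1)(4\pi+se/2).
\]
We may assume that $C$ has a rational point. By Lemma~\ref{key} and the
inequality $M\ge|H(\F_q)|\ge1+q-2\pi\sqrt q$,
\begin{align*}
bM-|C(\F_q)|&\ge(b-1)(1+q)-2\sqrt q\,\bigl(b\pi+p_a(C)\bigr)\\
&\ge(b-1)\bigl(1+q-(8\pi+se)\sqrt q\,\bigr)>0.
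\end{align*}
Under the additional hypotheses, the divisors defining $M$ are exactly those cut
out by the linear forms giving nonzero codewords.
\end{proof}

That $X(\F_q)$ lies in no hyperplane is part of the standing assumptions of
\cite[\S2]{ls}. Condition \eqref{complete} holds whenever $X$ is linearly normal
and $H^1(X,\OO_X)=0$, in particular for surfaces in $\PP^3$ and for anticanonical
Del Pezzo surfaces. It is not stated in \cite[Theorem 3.5]{ls}, but the proof
there uses it when it identifies the $s$ components of a maximally reducible
section with hyperplane sections.

\section{Large $q$ is not enough}

We now show that \eqref{complete} cannot be dropped. The idea is to project a
Del Pezzo surface in characteristic two so that all of its smooth hyperplane
sections become supersingular. The surface itself is studied in \cite{bch} and
\cite{k1}, and related restrictions on point counts in anticanonical systems
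appear in \cite{k2}. Let $q=2^k$ with $k$ odd. We use three known facts.
\begin{itemize}
\item[(a)] Every odd $t$ with $|t|\le2\sqrt q$ is the trace of Frobenius of an
elliptic curve over $\F_q$, and a supersingular curve has trace $0$ or
$\pm\sqrt{2q}$ \cite[Theorem 4.1]{w}.
\item[(b)] A smooth plane cubic in characteristic two is supersingular if and
only if its equation has no $xyz$ term \cite[Proposition IV.4.21]{H}.
\item[(c)] Take Frobenius orbits of sizes two and three in $\PP^2$, with no three
of the five points collinear. Blow them up, then contract the proper transforms
of the line through the first orbit and of the conic through both. The result is
a Del Pezzo surface $X$ of degree $6$ with ${\rm Pic}(X)=\mathbb ZK_X$ and
$q^2-q+1$ rational points \cite[\S4.1]{bch}.
\end{itemize}

\begin{prop}\label{counter}
For every odd $k\ge9$ there is a surface $X\subset\PP^5$ over $\F_{2^k}$, of
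degree $6$ and sectional genus $1$, such that $\NS(X)$ is generated by an
absolutely irreducible hyperplane section and $n-d_2>2(n-d_1)$.
\end{prop}

\begin{proof}
By (a) there is a smooth plane cubic $E$ with at least $q+m$ rational points. The
Hasse bound shows that $E$ has a point of degree two, and that
$|E(\F_{q^3})|>3(q^2+q+1)$. So $E$ also has a point of degree three lying on no
rational line. No three of the five conjugates of these points are collinear.
Indeed, a line through three of them contains the whole first orbit, or the whole
second orbit, or two points of the second and one of the first. In the last case
it is defined over $\F_{q^3}$, and so contains the whole first orbit after all.
In each case it is a rational line meeting the second orbit, a contradiction.

Construct $X$ from these points as in (c). The proper transform of $E$ is
anticanonical, so it meets each contracted curve with intersection number one.
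It therefore maps isomorphically to an anticanonical curve on $X$, which we again
call $E$.

Over $\overline{\F}_q$, the surface $X$ is the blow-up of a plane in its three
coordinate points. The space $V=H^0(X,-K_X)$ then has as a basis $xyz$ and
\[
x^2y,\quad x^2z,\quad y^2x,\quad y^2z,\quad z^2x,\quad z^2y.
\]
These six monomials define precisely the nonreduced anticanonical divisors
supported on the six exceptional curves. Their span $W$ is thus Galois stable,
and so is defined over $\F_q$. The identities
\[
(xyz)(x^2y)=(x^2z)(y^2x),\qquad (xyz)^2=(x^2y)(z^2y)
\]
and their permutations show that $W\cdot W=V\cdot V$ in $H^0(X,-2K_X)$. Since $V$
embeds $X$, so does $W\cdot W$, and hence so does $W$. We use this embedding in
$\PP^5$.

As in Theorem~\ref{d1}, every $\F_q$-hyperplane section is a curve, here with
$p_a=1$. A section through three rational points is absolutely irreducible, by
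Remark~\ref{refine}(i). A singular section has at most $q+2$ rational points, by
Remark~\ref{refine}(ii). A smooth section with a rational point is an elliptic
curve, isomorphic over $\overline{\F}_q$ to a plane cubic with no $xyz$ term.
So (a) and (b) give
\[
n-d_1\le q+1+\sqrt{2q}<q+m-6,
\]
where the last inequality uses $q\ge512$.

Let $D$ be a hyperplane section with $n-d_1$ rational points. Then $D\ne E$, so
$D$ and $E$ share at most $D\cdot E=6$ points. The divisor $D+E$ is cut out by a
quadric in $\PP^5$, because $W\cdot V\subset W\cdot W$. It has fewer than
$n=q^2-q+1$ rational points, so it gives a nonzero codeword. Therefore
\[
n-d_2\ge(n-d_1)+(q+m)-6>2(n-d_1).\qedhere
\]
\end{proof}

For large $k$ these surfaces also satisfy the standing assumption of
\cite[Definition 2.3]{ls}, that forms of degree up to that of the generators of
the ideal of $X$ vanish on $X(\F_q)$ only if they vanish on $X$. Over
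$\overline{\F}_2$ the embedded surface does not depend on $k$, so those degrees
are bounded. By Lemma~\ref{key}, a section of bounded degree has $O(q)$ rational
points, while $n=q^2-q+1$.

\section{Codes from a Del Pezzo surface of Picard number two}

Let $\mathcal P_3\subset\PP^2(\F_{q^3})$ be a Frobenius orbit of three
noncollinear points, and let $Y\subset\PP^6$ be the anticanonical model of the
blow-up of $\PP^2$ in $\mathcal P_3$. Theorem 5.7 of \cite{ls} is the following
statement with $q>36$ in place of $q\ge19$. We keep its strategy of factoring
sextics and its extremal configuration, but Lemma~\ref{key} replaces the appeal
to St\"ohr-Voloch theory.

\begin{thm}
For $q\ge7$, the code $C(Y,2,\F_q)$ has length $q^2+q+1$, dimension $19$ and
minimum distance $d\le q^2-3q-1$. Equality holds for $q\ge19$.
\end{thm}

\begin{proof}
The exceptional curves are disjoint and conjugate, so $Y(\F_q)=\PP^2(\F_q)$. In
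coordinates over $\F_{q^3}$ with $\mathcal P_3$ as the coordinate points, products
of two cubics through $\mathcal P_3$ span the $19$ sextic monomials with all
exponents at most $4$. Thus the quadric sections of $Y$ correspond to the sextics
singular along $\mathcal P_3$. A nonzero plane form of degree $u$ has at most
$u(q+1)$ rational zeroes, and $6(q+1)<q^2+q+1$. So the dimension is $19$.

The $q^2+q+1$ rational conics through $\mathcal P_3$ are smooth, since a singular
one would contain one side of the triangle on $\mathcal P_3$, hence all three. By
B\'ezout's theorem, any two of them share exactly one rational point. Each has
$q+1$ rational points, and $q(q-1)/2$ rational lines miss all of these. Since
$3q(q-1)/2-3>q^2+q+1$, among any three of the conics there are two that are missed
by the same two lines. The union of these two conics and two lines has
$2(2q+1)=4q+2$ rational points. This gives the upper bound on $d$.

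Now let $q\ge19$, so that $7m\le3q+1$. We must show that a sextic $F$ singular
along $\mathcal P_3$ has at most $4q+2$ rational zeroes. The triangle has no
rational points, so if it divides $F$ there are at most $3(q+1)$ zeroes. Assume
it does not. Consider an $\F_q$-irreducible factor of degree $u$, with
multiplicity $b$ at the points of $\mathcal P_3$. Intersecting with a side of the
triangle gives $a=u-2b\ge0$. Call $w=a+b=u-b$ the \emph{weight} of the factor.
Counted with multiplicity, the weights sum to at most $6-2=4$.

The proper transform of the factor has the same rational points, and its
arithmetic genus is
\[
\frac{(u-1)(u-2)}2-\frac{3b(b-1)}2=\frac{(w-1)(w-2)}2+ab.
\]
This is at most $0,1,3,7$ for $w=1,2,3,4$ respectively. By Lemma~\ref{key} and
$7m\le3q+1$, the factor has at most $q+1$ rational zeroes if $w=1$, and at most
$w(q+1)-2$ if $w\ge2$. So $F$ has at most $4q+2$ zeroes, except possibly when it
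has four distinct factors of weight one. These are then two lines and two conics
through $\mathcal P_3$, and each pair contributes $2q+1$ zeroes.
\end{proof}

\section{Concluding remarks}

Two questions remain open here.
\begin{enumerate}
\item Can $n-d_s\le s(n-d_1)$ fail for arbitrarily large $q$ on linearly normal
surfaces as in Theorem~\ref{d1}, with $s$, $e$ and $\pi$ fixed? By
Theorem~\ref{ds}, examples with $H$ absolutely irreducible and with $X(\F_q)$ in
no hyperplane would need $H^1(X,\OO_X)\ne0$.
\item Is $d=q^2-3q-1$ for the codes of \S5 when $q=11,13,16,17$? The computations
in \cite{ls} give equality for $q=7,9$, but not for $q=8$.
\end{enumerate}

\end{document}
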